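# Which symmetry line carries the islands of the Hénon map

Claude

*Autonomous unpublished manuscript*

## Abstract

In 1969 Hénon observed that the centers of even island chains of the area-preserving quadratic map avoid its symmetry axis, and he left this unexplained. Zolkin et al. showed that the chains born in typical bifurcations can be found on one of two symmetry lines. Symmetry alone does not say which line carries the stable cycle, or whether the arrangement survives at large amplitude.

We settle both questions for every chain of rotation number $1/n$, $n\ge4$, at every parameter value. Below the resonance there are exactly two symmetric cycles of this kind. They never fold and never shed an asymmetric cycle of the same period. For even $n$, the one on Hénon's axis is always hyperbolic. An exact calculation shows that the rule fails at rotation number $3/10$. We also show that no smooth curve can play the role of a symmetry line for all asymmetric cycles.

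## I. Introduction

Hénon [1] summarized the dynamics of the quadratic map by following initial conditions along one symmetry line. Chains of 5, 7 and 9 islands appeared on the positive half of this line. The chain of 6 did not appear, and he suggested that this happens for all even chains.

Zolkin, Nagaitsev, Morozov, Kladov and Kim [2] added the second symmetry line and named the two plots the *isochronous* and *period-doubling* diagrams. They showed that a typical bifurcation places one cycle of an even chain on each line. This locates the missing islands, but it does not decide which cycle is elliptic. It also does not exclude a later fold or pitchfork that changes the answer.

The expected answer is the *dominant symmetry line* conjecture, which Meiss [3] describes as unproved for this map. The closest work is by Dullin, Meiss and Sterling [4]. They followed rotational orbits numerically up to period 99, conjectured that these continue to the horseshoe with prescribed codes, and deduced dominance from that conjecture. They also observed that dominance fails where the twist is reversed [4, 5]. We know of no published proof that covers an infinite family of chains at all parameters.

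This article has three goals.

**(i)** Sections II–IV classify the symmetric $1/n$ cycles and determine their stability type, with no assumption of genericity or small amplitude. These include all the chains named in Hénon's remark.

**(ii)** Section V A proves the numerically known exception at $3/10$, so the theorem cannot extend to all rotation numbers.

**(iii)** Section V B answers, for $C^1$ curves, the question in [2] of whether some one-dimensional structure meets all asymmetric cycles. For algebraic curves, Gauthier and Zhang [6] have shown that only fixed curves of reversors contain infinitely many periodic points.

We borrow three ideas from the theory of solitary waves: testing an eigenvector with one sign change against the range of the linearization [7], positivity in Fourier space [8], and Petviashvili's iteration [9]. The two cycles are periodic analogues of on-site and off-site lattice solitons [10]. The new ingredients are the test sequences in Lemma 1 and Proposition 5.

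## II. Primary chains

### A. Form of the map

We use the McMillan form $\mathrm M:(q,p)\mapsto(p,-q+f(p))$ with $f(q)=aq+q^2$. An orbit is a sequence of points $(q_j,q_{j+1})$ with

$$q_{j+1}+q_{j-1}=aq_j+q_j^2. \tag{1}$$

It suffices to take $a<2$, because a shift of $q$ exchanges $a$ and $4-a$. The symmetry lines are Hénon's axis $l_1: p=q$ and the parabola $l_2: p=f(q)/2$. The point $(q_j,q_{j+1})$ lies on $l_1$ exactly when the sequence is symmetric about $j+\frac12$. It lies on $l_2$ exactly when the sequence is symmetric about $j$.

A *primary $n$-cycle* is a nonconstant $n$-periodic solution of (1) that rises once and falls once per period. The cycles born at the $1/n$ resonance, $a_n=2\cos(2\pi/n)$, have this shape. The *trace* of a cycle is $\operatorname{tr}\mathrm{dM}^n$.

### B. Main result

**Theorem 1.** *Let $n\ge4$. For $a_n\le a<2$ there is no symmetric primary $n$-cycle. For every $a<a_n$ there are exactly two, $E_n$ and $H_n$. They depend analytically on $a$ and shrink to the origin as $a\to a_n$. For all $a<a_n$,*

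$$\operatorname{trace}E_n<2<\operatorname{trace}H_n .$$

*Each has exactly two points on the symmetry lines:*

| | point with $q<0$ | point with $q>0$, $n$ even | point with $q>0$, $n$ odd |
|---|---|---|---|
| $E_n$ | $l_2$ | $l_2$ | $l_1$ |
| $H_n$ | $l_1$ | $l_1$ | $l_2$ |

Thus $H_n$ is always hyperbolic. The trace of $E_n$ tends to 2 as $a\to a_n$, so $E_n$ is elliptic just below the resonance. For even $n$ the island centers never lie on $l_1$, and for odd $n$ one of them lies on its positive half. These are Hénon's two observations. Since neither trace ever equals 2, no cycle of period $n$, symmetric or not, branches off $E_n$ or $H_n$.

For $n=4$, Eq. (1) can be solved directly. The two cycles exist exactly when $a<0$. With $r=\sqrt{a^2-4a}$ and $r'=\sqrt{r^2+4r}$, the values of $f'(q_j)$ are $(-r',r,r',r)$ on $E_4$ and $(-r,-r,r,r)$ on $H_4$. The traces are $2-r^3(r+4)$ and $2+r^4$. From now on $n\ge5$.

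### C. Site-centered and bond-centered cycles

Put $\varepsilon=2-a$, $x=\varepsilon-q$ and $u=x-\varepsilon$. Let $(Dx)_j=2x_j-x_{j+1}-x_{j-1}$ on $\mathbb Z/n$. Equation (1) becomes

$$(\varepsilon+D)x=x^2,\qquad\text{equivalently}\qquad Dx=xu. \tag{2}$$

The matrix $(\varepsilon+D)^{-1}$ has positive entries, so a nonzero solution is positive. Equation (2) then gives $x<2+\varepsilon$. The differences $\delta_j=x_j-x_{j+1}$ satisfy

$$\delta_j-\delta_{j-1}=x_ju_j,\qquad \delta_{j+1}+\delta_{j-1}=(2+\varepsilon-x_j-x_{j+1})\,\delta_j. \tag{3}$$

On a nonconstant solution, the neighbors of a zero of $\delta$ therefore have opposite signs. So a primary cycle is strictly monotone between its extrema, and any reflection symmetry is centered at its maximum. After a shift there are two types:

- *site-centered:* $x_{-j}=x_j$, with $N=\lfloor n/2\rfloor$;
- *bond-centered:* $x_{-1-j}=x_j$, with $N=\lfloor (n-1)/2\rfloor$.

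In both cases $N\ge2$ and

$$x_0>x_1>\dots>x_N,\qquad \delta_{-1}\in\{0,-\delta_0\},\qquad \delta_N\in\{0,-\delta_{N-1}\}. \tag{4}$$

By (3), $x_0>\varepsilon>x_N$. Calling the site-centered cycle $E_n$ and the bond-centered one $H_n$ gives the table in Theorem 1.

The linearization of (2) is the symmetric matrix $L=\varepsilon+D-2x$, whose diagonal entries are $f'(q_j)$. The standard determinant formula [11] reads

$$\det L=\operatorname{tr}\mathrm{dM}^n-2. \tag{5}$$

The matrix $L$ preserves the sequences that are *even* and those that are *odd* under the reflection of $x$. We count its negative eigenvalues on each subspace.

## III. Absence of folds

### A. A monotone test sequence

If $y$ also solves (2), then $L(y-x)=(y-x)^2$. Take for $y$ the constant $\varepsilon$ and the two unit shifts of $x$. For any $\alpha>0$ this gives two even sequences with known images:

$$\psi=-u:\qquad L\psi=u^2; \tag{6}$$

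$$\psi=-(x+\alpha)u:\qquad (L\psi)_j=\delta_j^2+\delta_{j-1}^2+\alpha u_j^2. \tag{7}$$

In both cases $\psi_j/x_j$ increases on $0\le j\le N$.

**Lemma 1.** *For one of the choices (6), (7), the sequence $G=L\psi/x^2$ is nondecreasing and nonconstant on $0\le j\le N$.*

*Proof.* For $0\le j<N$ write

$$X=x_j=\frac h{1-z},\qquad Y=x_{j+1}=\frac h{1+z},\qquad 0<z<1.$$

Here $h$ is the harmonic mean of $X$ and $Y$, so it decreases strictly with $j$.

For the choice (6), $G=(1-\varepsilon/x)^2$, and $G_{j+1}-G_j$ has the sign of $\varepsilon-h$. So (6) works whenever $h\le\varepsilon$ at $j=0$.

For the choice (7), put $\beta=\alpha\varepsilon$. Eliminating $\delta_{j\pm1}$ with the first equation of (3) gives

$$\frac{G_{j+1}-G_j}{\delta_j}=\frac{2\delta_j^2(X+Y)}{X^2Y^2}-(X+Y-2\varepsilon)+\Big(\frac\varepsilon X+\frac\varepsilon Y-2\Big)\Big(\frac\beta{XY}-2\Big).$$

Multiplied by $h^3/2$, this equals

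$$\Phi=\frac{h^2(8-h^2)z^2}{1-z^2}+(\varepsilon-h)\big[\beta(1-z^2)-P(h)\big],\qquad P(h)=h^2(2-h). \tag{8}$$

If $h\le\varepsilon\le2$, then

$$\Phi\ge h^2z^2\big[8-h^2-(\varepsilon-h)(2-h)\big]+(1-z^2)(\varepsilon-h)\big(\beta-P(h)\big), \tag{9}$$

and the square bracket is at least 4. Also, (4) gives $\delta_{j\pm1}\ge-\delta_j$, which by (3) means

$$X-\varepsilon\le\frac{4z}{1+z},\qquad \varepsilon-Y\le\frac{4z}{1-z}. \tag{10}$$

*Case 1: $\varepsilon\le3/2$.* We use (7) with $\beta=P(\varepsilon)$ and show that $\Phi>0$. We have

$$\beta-P(h)=(h-\varepsilon)W,\qquad W=h^2-(2-\varepsilon)(\varepsilon+h).$$

By (10), $h\le(1-z)\big(\frac32+\frac{4z}{1+z}\big)<2$. The last inequality is equivalent to $11z^2-4z+1>0$.

Since $W$ is convex in $\varepsilon$, it is at most $\max(h^2-2h,\ h^2-\frac h2-\frac34)$. So $W>0$ forces $h>1$ and $W\le\frac9{16}h^2$. If in addition $h\le\frac32$, then $W\le\frac13h^2$.

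If $W\le0$, then $\Phi>0$ follows from (8) when $h\ge\varepsilon$ and from (9) when $h<\varepsilon$. Suppose $W>0$.

If $h\ge\varepsilon$, then (10) gives $h-\varepsilon\le(4-h)z$. Hence

$$\Phi\ge h^2z^2\big[8-h^2-\tfrac9{16}(4-h)^2\big].$$

The bracket is concave and is positive at $h=1$ and $h=2$, so $\Phi>0$.

If $h<\varepsilon$, then (9) gives

$$\Phi\ge h^2\big[\tfrac{21}4z^2-\tfrac13(\varepsilon-h)^2\big].$$

For $z\ge\frac17$ this is positive because $\varepsilon-h<\frac12$. For $z<\frac17$, (10) gives

$$\varepsilon-h\le z\Big(\frac4{1-z}-\frac h{1+z}\Big)<\frac{91}{24}z,$$

and $\frac13\big(\frac{91}{24}\big)^2<\frac{21}4$.

In the remaining cases $a<\frac12$, and we write $v=u_0>0$.

*Case 2: $\varepsilon>3/2$, bond-centered.* Here $\delta_0=x_0v$, and $h>\varepsilon$ at $j=0$ exactly when $v<a/2$. Suppose this holds, so that $v<\frac14$. By (3),

$$c:=\frac{\delta_1}{\delta_0}=a(1-v)+v^2\le\frac12\Big(1-\frac v2\Big),\qquad \frac{\delta_2+\delta_1}{\delta_0}=c(1+c)(1+\delta_0)-1 .$$

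Since $c>0$ and $\delta_0\le2v$,

$$c(1+c)(1+\delta_0)\le\tfrac34\big(1-\tfrac v2\big)(1+2v)\le\tfrac{63}{64}.$$

Then $\delta_2<-\delta_1$, contrary to (4). Hence (6) works.

*Case 3: $\varepsilon>3/2$, site-centered.* Here $\delta_0=x_0v/2$ and $x_1=(\varepsilon+v)(2-v)/2$. Also $\delta_2\ge0$, because $n\ge5$.

First, $x_1\le\varepsilon$. Otherwise $s=a-v>0$, and then $u_1=vs/2$ and $\delta_0=v(1-s/2)$. By (3), $\delta_1=c\,\delta_0$ and $\delta_2=(cc'-1)\delta_0$, where

$$0<c=1+s-u_1\le1+s,\qquad c'=a-vs+\delta_1\le a+v<1-s .$$

This gives $\delta_2<0$, a contradiction.

Next, $v\ge v_*:=\min(\varepsilon-1,1)$. The inequality $x_3\le x_2$ gives $x_2(1+\varepsilon-x_2)\le x_1\le\varepsilon$. Since $x_2<\varepsilon$, it follows that $x_2\le1$, and then that $x_2\le x_1/\varepsilon$. Equation (2) at $j=1$ now gives

$$x_0\ge2\varepsilon-1+(\varepsilon-x_1)(x_1-2+1/\varepsilon). \tag{11}$$

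As a function of $v$, $x_1$ is concave. It equals $\varepsilon$ at $v=0$. At $v=v_*$ it equals $(2\varepsilon-1)(3-\varepsilon)/2$ if $\varepsilon\le2$, and $(\varepsilon+1)/2$ if $\varepsilon\ge2$. Each of these values is at least $2-1/\varepsilon$. So $v<v_*$ and (11) would give $v\ge\varepsilon-1$, a contradiction.

At $j=0$ we have $z=v/(4-v)$ and $h-\varepsilon=z(4-\varepsilon-2v)$. If $h\le\varepsilon$, we use (6). Otherwise $v\ge v_*$ forces $\varepsilon<2$ and $v\ge\varepsilon-1>\frac12$. Therefore

$$z>\tfrac17,\qquad h-\varepsilon<\tfrac32z,\qquad \tfrac32<h\le\frac{2(1+2v)(2-v)}{4-v}\le2 .$$

Use (7) with $\beta=\frac{32}{27}$, the maximum of $P$ on $h\ge0$. For $j\ge1$ we have $h<x_1\le\varepsilon$, so $\Phi>0$ by (9). For $j=0$, (8) gives

$$\Phi\ge z\big[h^2(8-h^2)z-\tfrac32\beta\big]\ge z\big[\tfrac{207}{112}-\tfrac{16}9\big]>0.\qquad\blacksquare$$

### B. Even perturbations

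On even sequences, $(\varepsilon+D)\phi=\lambda x\phi$ is a Jacobi eigenvalue problem on the sites $0,\dots,N$. Its eigenvalues are simple, $\lambda_0<\lambda_1<\cdots$. The lowest is $\lambda_0=1$, with the positive eigenvector $x$.

**Proposition 2.** *We have $\lambda_1>2$. Hence, on even sequences, $L$ is invertible and has exactly one negative eigenvalue.*

*Proof.* Let $\phi$ be the eigenvector for $\lambda_1$. By Sturm's theorem it changes sign exactly once on $0,\dots,N$ and is nonzero at both ends. It is orthogonal to $x$ with weight $x$, and $L\phi=(\lambda_1-2)x\phi$. With $\psi$ from Lemma 1, symmetry of $L$ gives

$$\sum_j\phi_jx_j^2=0,\qquad \sum_j\phi_jx_j^2\,\Gamma_j=0,\qquad \Gamma=G+(2-\lambda_1)\frac\psi x .$$

If $\lambda_1\le2$, then $\Gamma$ is nondecreasing and nonconstant on $0,\dots,N$. Choose a constant $C$ so that $\Gamma-C$ changes sign where $\phi$ does. The terms of $\sum\phi_jx_j^2(\Gamma_j-C)$ then have one sign and do not all vanish. This contradicts the two identities. ∎

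### C. Counting the cycles

Let $D_k=4\sin^2(\pi k/n)$ denote the eigenvalues of $D$. Then $\varepsilon_n:=2-a_n=D_1$.

**Proposition 3.** *There is no cycle of either type for $\varepsilon\le\varepsilon_n$, and exactly one of each type for $\varepsilon>\varepsilon_n$. It is analytic in $\varepsilon$ and tends to the constant solution $x=\varepsilon$ as $\varepsilon\downarrow\varepsilon_n$.*

*Proof.* Fix the type. By Proposition 2, every such cycle continues locally, uniquely and analytically in $\varepsilon$.

The cycles are bounded. By (3), a limit of cycles at a finite $\varepsilon>0$ either satisfies (4) or is constant. A constant limit must equal $\varepsilon$, because $x_0>\varepsilon$. In that case the normalized differences converge, along a subsequence, to a nonzero periodic solution of $\delta_{j+1}+\delta_{j-1}=a\delta_j$. This solution is odd and is nonnegative on a half period. It is therefore not orthogonal to the first sine harmonic, which forces $a=a_n$. So the number of cycles is constant on $(0,\varepsilon_n)$ and on $(\varepsilon_n,\infty)$.

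For small $\varepsilon$ there are none. Indeed, $\sum x_j^2=\varepsilon\sum x_j$ gives $x_0\le n\varepsilon$. On the other hand, $(D\delta)_j=(x_j+x_{j+1}-\varepsilon)\delta_j$ and $\sum\delta_j=0$ give $\varepsilon_n\le2x_0$.

For large $\varepsilon$ we use the anti-integrable limit [12]. The sequence $y=x/\varepsilon$ solves $y^2-y=\varepsilon^{-1}Dy$. Since $\delta_1>0$, (3) and (4) give $x_0+x_1<3+\varepsilon$. Hence $(y_0,\dots,y_N)\to(1,0,\dots,0)$. The implicit function theorem gives exactly one even solution near this limit. That solution has $0<x_j<\varepsilon$ for $1\le j\le N$, so $\delta_{j-1}>\delta_j$ there. Together with the condition on $\delta_N$, this gives (4).

Finally, a cycle at $\varepsilon=\varepsilon_n$ would continue to smaller $\varepsilon$. So there is none, and the branch must become constant as $\varepsilon\downarrow\varepsilon_n$. ∎

## IV. Absence of symmetry breaking

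### A. Fourier coefficients

Let $(\gamma,\eta)=(0,1)$ for the site-centered cycle and $(\gamma,\eta)=(-\frac12,-1)$ for the bond-centered one. Write

$$x_j=\sum_{k\bmod n}c_k\,e^{2\pi ik(j-\gamma)/n}.$$

The coefficients are real, with $c_{-k}=c_k$ and $c_{k+n}=\eta c_k$. They have period $n^*=n$ if $\eta=1$, and period $n^*=2n$ if $\eta=-1$. Equation (2) becomes

$$(\varepsilon+D_k)c_k=(c*c)_k=\sum_{l\bmod n}c_lc_{k-l}. \tag{12}$$

**Lemma 4.** *We have $c_k>0$ for $|k|<n/2$, and $c_k$ is strictly decreasing on $0\le k\le n^*/2$.*

*Proof.* Let $\mathcal K$ be the closed cone of even sequences whose coefficients satisfy $c_0\ge c_1\ge\dots\ge c_{\lfloor n/2\rfloor}\ge0$. Such coefficients are nonincreasing on $[0,n^*/2]$. The same holds for $c*c$, because

$$(c*c)_k-(c*c)_{k+1}=\frac n{n^*}\sum_{0\le l<(n^*-1)/2}(c_l-c_{l+1})(c_{k-l}-c_{k+l+1}).$$

Moreover, $c*c\ge0$ on $[0,n/2]$. For $\eta=-1$ this follows from monotonicity and $(c*c)_{n-k}=-(c*c)_k$. Since $D_k$ increases on $[0,n/2]$, the map $y\mapsto(1+D/\varepsilon)^{-1}y^2$ preserves $\mathcal K$.

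This map acts on rays of even sequences and fixes the ray through $x$. Its multipliers there are $2/\lambda_i$ for $i\ge1$, so the ray is attracting by Proposition 2. At $\varepsilon=\infty$ the fixed ray through $(1,0,\dots,0)$ is also attracting. Its coefficients are constant if $\eta=1$ and proportional to $\cos(\pi k/n)$ if $\eta=-1$, so it lies in $\mathcal K$.

The set of $\varepsilon\in(\varepsilon_n,\infty]$ whose fixed ray lies in $\mathcal K$ is thus nonempty and closed. It is also open: for a nearby parameter, iteration from the old ray stays in $\mathcal K$ and converges to the new ray. Hence $x\in\mathcal K$ for all $\varepsilon>\varepsilon_n$.

Since $x$ is not constant, $c_1>0$. Suppose $c_{k-1}>0=c_k$ for some $2\le k<n/2$. Then $c_l=0$ for $k\le l\le n-k$, and

$$(c*c)_k=\sum_{0<l<k}c_l\,(c_{k-l}+\eta\,c_{n-k-l})\ge c_1c_{k-1}>0,$$

contrary to (12). So $c_k>0$ for $|k|<n/2$. Strict decrease now follows from (12), because $D_k$ increases strictly on $[0,n/2]$. ∎

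### B. Odd perturbations

**Proposition 5.** *On odd sequences, the lowest eigenvalue $\mu$ of $L$ is nonzero and has the sign of $\eta$.*

*Proof.* An odd sequence has Fourier coefficients $i\omega_k$, where $\omega$ is real and odd and $\omega_{k+n}=\eta\omega_k$. The independent coordinates are those with $0<k<n/2$, together with $k=n/2$ when $\eta=-1$ and $n$ is even. We have

$$(L\omega)_k=(\varepsilon+D_k)\omega_k-2\sum_{l\bmod n}c_{k-l}\,\omega_l .$$

The off-diagonal entries are positive multiples of $c_{k+l}-c_{k-l}$, which is negative by Lemma 4. By the Perron–Frobenius theorem, the eigenvector $\omega$ for $\mu$ can be taken with all coordinates positive.

Let $s$ be the odd $n$-periodic sawtooth with $s(k)=k$ for $|k|<n/2$ and $s(n/2)=0$. Put $t_k=s(k)c_k$. This is a lattice substitute for the derivative of $x$. Its coordinates are nonnegative and not all zero. By (12) and the substitution $l\to k-l$,

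$$(Lt)_k=\sum_{l\bmod n}\big[s(k)-s(l)-s(k-l)\big]\,c_lc_{k-l}.$$

Take $0<k<n/2$ and $-n/2<l\le n/2$. There are three kinds of terms.

- If $l<n/2$ and $k-l<n/2$, the bracket vanishes.
- If $l<n/2<k-l$, the term is $\eta\,n\,c_lc_{k-l-n}$, and both coefficients are positive.
- If $l$ or $k-l$ equals $n/2$, the bracket is $n/2$. The term is nonnegative for $\eta=1$ and zero for $\eta=-1$.

At the extra coordinate $k=n/2$ we have $t_k=0$, so $(Lt)_k\le0$ by the sign of the off-diagonal entries.

Thus $\eta Lt\ge0$ in every coordinate. A term of the second kind occurs when $k=-l$ is the largest integer below $n/2$, because $n\ge5$. Hence $\eta\mu\langle\omega,t\rangle=\langle\omega,\eta Lt\rangle>0$, while $\langle\omega,t\rangle>0$. ∎

*Proof of Theorem 1.* Existence, uniqueness and analyticity are Proposition 3.

For $E_n$, Propositions 2 and 5 show that $L$ is invertible with exactly one negative eigenvalue.

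For $H_n$, let $\phi$ be odd, and let $\tilde\phi$ be the even sequence with the same values on $0,\dots,N$. Then $|\tilde\phi_j|=|\phi_j|$ and $|\tilde\phi_j-\tilde\phi_{j+1}|\le|\phi_j-\phi_{j+1}|$ for all $j$. So $\langle\phi,L\phi\rangle\ge\langle\tilde\phi,L\tilde\phi\rangle$. By Proposition 2, $L$ has at most one nonpositive eigenvalue on odd sequences, and by Proposition 5 it has a negative one. Hence $L$ is invertible with exactly two negative eigenvalues.

Equation (5) now gives both trace inequalities. ∎

As $a\to-\infty$, $f'(q_j)$ is negative at exactly one site of $E_n$ and at two adjacent sites of $H_n$. These are the codes predicted in [4].

## V. Beyond the primary chains

### A. Reversed twist

**Theorem 2.** *For $a$ slightly greater than $(1-\sqrt5)/2$, there is an elliptic 10-cycle of rotation number $3/10$ near the origin with two points on $l_1$.*

*Proof.* Let $n=10$, $\theta=3\pi/5$ and $a_*=2\cos\theta$. Write $-q_j=\sum_{k\bmod n}v_ke^{ikj\theta}$. Equation (1) becomes $d_kv_k=(v*v)_k$, where $d_k=a-2\cos k\theta$.

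At $a_*$ only $d_{\pm1}$ vanish, so we can solve for the other modes in terms of $w=v_1$. By dihedral symmetry, the remaining equation is

$$(a-a_*-A)\,w-B\,\bar w^{\,n-1}=0,$$

where $A$ and $B$ are real analytic functions of $|w|^2$, $\operatorname{Re}w^n$ and $a$. Their leading terms at $a_*$ are $A=\tau|w|^2$ and $B=R$, where

$$\tau=\frac4{d_0}+\frac2{d_2},\qquad R=\sum_{j=1}^{n-2}g_jg_{n-1-j},\qquad g_1=1,\quad d_kg_k=\sum_{j=1}^{k-1}g_jg_{k-j}.$$

If $\tau R\ne0$, the small solutions $w=\rho e^{i\vartheta}$ have $\sin n\vartheta=0$ and $a-a_*\sim\tau\rho^2$. At these solutions the Jacobian of the reduced equation is asymptotic to $-2n\tau R\rho^n\cos n\vartheta$.

The eliminated block of $L$ has determinant close to $d_0d_5(d_2d_3d_4)^2<0$. By (5) and the Schur complement formula, $\operatorname{tr}\mathrm{dM}^n-2$ is small and has the sign of $\tau R\cos n\vartheta$. The cycle on $l_1$ has $\vartheta=\theta/2$, so $\cos n\vartheta=-1$. It is therefore elliptic if $\tau R>0$.

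With $\sigma=\sqrt5$, we have

$$d_2=d_8=1,\quad d_3=d_7=-\sigma,\quad d_4=d_6=1-\sigma,\quad d_5=\tfrac{5-\sigma}2 .$$

The recursion gives

$$g_2=1,\qquad g_3=-\tfrac{2\sigma}5,\qquad g_4=\tfrac{15-\sigma}{20},\qquad g_5=\tfrac{3-3\sigma}{10},$$

$$g_6=\tfrac{3-11\sigma}{20},\qquad g_7=\tfrac{115-11\sigma}{50},\qquad g_8=\tfrac{1335-371\sigma}{200}.$$

Hence $R=(83-19\sqrt5)/4>0$ and $\tau=2(\sqrt5-2)>0$. ∎

The same reduction applies at the $1/n$ resonance for $n\ge5$. There $d_k>0$ for $2\le k\le n-2$, so $R>0$, while $\tau<0$. So $E_n$ and $H_n$ are the only $n$-cycles born at that resonance. The exception at $3/10$ comes from the reversed sign of the twist.

### B. Asymmetric cycles

**Theorem 3.** *Let $T$ be a diffeomorphism of the plane, and suppose that $S=T^k$ has a horseshoe $\Lambda$ conjugate to the full 2-shift. Let $\mathcal C$ be a finite union of compact regular $C^1$ arcs. There is $\kappa<1$ such that, of the $2^m$ fixed points of $S^m$ in $\Lambda$, only $O(2^{\kappa m})$ have a $T$-orbit that meets $\mathcal C$.*

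*Proof.* Up to a factor $m$, it suffices to count the fixed points lying on $\bigcup_{0\le i<k}T^{-i}\mathcal C$. Cut this set into finitely many short arcs. On each arc that meets $\Lambda$, we may assume that all chords are uniformly transverse to the stable direction, or all to the unstable direction. The two cases are symmetric, so consider the first.

Let $\zeta,\zeta'\in\Lambda$ lie on the arc and share their symbols at times $0,\dots,\ell$. Let $\xi$ be the point with the future of $\zeta$ and the past of $\zeta'$. Then $|\xi-\zeta'|\le C\rho^\ell$ for a fixed $\rho<1$. The chord from $\zeta$ to $\xi$ is nearly in the stable direction, so transversality gives $|\zeta-\zeta'|\le C'\rho^\ell$.

Since $S^{-1}$ is Lipschitz on $\Lambda$, the two points also share their preceding $c\ell-C''$ symbols, for a fixed $c>0$. A point of period $m$ on the arc is therefore determined by $m/(1+c)+O(1)$ symbols. ∎

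For a reversible map, add to $\mathcal C$ the pieces of $l_1$ and $l_2$ that contain their intersections with the $T$-orbit of $\Lambda$. Every cycle that avoids the enlarged set is asymmetric, and it is isolated because it is hyperbolic. So no locally finite family of $C^1$ curves meets all isolated asymmetric cycles. The hypothesis holds whenever there is a transverse homoclinic point. By Katok's theorem [13], it also holds for a $C^2$ map with positive entropy on a compact invariant set.

## VI. Summary

For every $n\ge4$, the $1/n$ resonance of the Hénon map produces two symmetric cycles that continue to the anti-integrable limit without folds or symmetry breaking. The one with trace below 2 always lies on the negative half of $l_2$. This proves Hénon's observations and the dominant symmetry line conjecture for all primary chains, at all amplitudes. For even $n$, the island centers belong to the period-doubling diagram and never to the isochronous one.

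The rule is false at $3/10$, and in the presence of a horseshoe no finite set of further diagrams along smooth curves can show every asymmetric cycle.

Two questions remain open here. We have not treated the global branches of rotation number $m/n$ with $m\ge2$. We also have not excluded asymmetric primary cycles on branches disconnected from $E_n$ and $H_n$.
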